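\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\Fl}{F_{\mathrm{left}}}
\newcommand{\Fr}{F_{\mathrm{right}}}
\newcommand{\Fb}{F_{\mathrm{bottom}}}
\newcommand{\Ft}{F_{\mathrm{top}}}

\title{Exponential Obstructions and Tight Lower Bounds\\ for Monotone Partition and Cochromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation is \emph{$k$-critical} if it cannot be partitioned into $k$ monotone subsequences, but each of its proper subsequences can.
Feder and Hell (2006) showed that such a permutation has length at most $k^{O(k^2)}$.
W\"arn (2021) constructed examples of length at least $(k/6)^{2.46}$ and asked whether the maximum length is polynomial or exponential in $k$.

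We answer this question by constructing $k$-critical permutations of length at least $2^{\lfloor k/20\rfloor}$.
The construction also shows that deciding whether a permutation can be partitioned into $k$ monotone subsequences has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$, and no $2^{o(k^2)}n^{o(k)}$-time algorithm under ETH.

For the more general problem of partitioning a perfect graph into $k$ cliques and independent sets, we determine both the obstruction size and the running time up to a constant factor in the exponent.
The largest minimal obstructions have $2^{\Theta(k^2\log k)}$ vertices, and the $2^{O(k^2\log k)}n^{O(1)}$-time algorithm of Heggernes et al.\ (2013) is optimal under ETH.
\end{abstract}

\section{Introduction}

Suppose that a sequence of distinct numbers cannot be split into $k$ monotone subsequences.
Is there always a short subsequence that shows this?
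If all parts are required to be increasing, the answer is yes: by Dilworth's theorem, there is a decreasing subsequence of length $k+1$.
When each part may choose its own direction, we obtain the following classical problem, which Wagner~\cite{wagner} proved to be NP-complete.

\begin{quote}
\textsc{Monotone Partition}:
Given a permutation $\pi$ of length $n$ and an integer $k$, can $\pi$ be partitioned into at most $k$ subsequences, each of which is increasing or decreasing?
\end{quote}

If such a partition exists, $\pi$ is called \emph{$k$-coverable}.
It is \emph{$k$-critical} if it is not $k$-coverable but all of its proper subsequences are.
Let $C(k)$ be the maximum length of a $k$-critical permutation.
K\'ezdy, Snevily, and Wang~\cite{ksw} proved that $C(k)$ is finite, and Feder and Hell~\cite{fh} improved their bound to $k^{O(k^2)}$.
Barber conjectured that $C(k)=\binom{k+2}{2}$ (see~\cite{warn}).
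W\"arn~\cite{warn} disproved the conjecture by showing $C(k)\geq (k/6)^{2.46}$, which to our knowledge is the best lower bound so far.
His main open question is whether $C(k)$ grows polynomially or exponentially.

Our first result answers this question.

\begin{theorem}\label{thm:critical}
For every $k\geq 40$, there is a permutation that is not $k$-coverable, although each of its subsequences with fewer than $2^{\lfloor k/20\rfloor}$ entries is $k$-coverable.
In particular, $C(k)\geq 2^{\lfloor k/20\rfloor}$.
\end{theorem}

The construction also has algorithmic consequences.
\textsc{Monotone Partition} can be solved in $n^{O(k)}$ time by a dynamic program that stores the last entry of each subsequence (see also~\cite{bk}).
Heggernes et al.~\cite{hklrs} showed that it is fixed-parameter tractable, with running time $2^{O(k^2\log k)}n^{O(1)}$.
Under the Exponential Time Hypothesis (ETH), we show that the exponent of the first algorithm has optimal order and that the exponent of the second is optimal up to the logarithmic factor.
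We also rule out polynomial kernels.

\begin{theorem}\label{thm:permutation}
\textsc{Monotone Partition} parameterized by $k$ has
\begin{itemize}
\item[(i)] no polynomial kernel or polynomial compression unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$, and
\item[(ii)] no $2^{o(k^2)}n^{o(k)}$-time algorithm unless ETH fails.
\end{itemize}
\end{theorem}

The monotone subsequences of a permutation are the cliques and independent sets of its inversion graph.
Thus, \textsc{Monotone Partition} is a special case of the following problem.

\begin{quote}
\textsc{Cochromatic Number}:
Given an $n$-vertex graph $G$ and an integer $k$, can $V(G)$ be partitioned into at most $k$ sets, each of which is a clique or an independent set?
\end{quote}

We use the terms \emph{$k$-coverable} and \emph{$k$-critical} for graphs as well, with induced subgraphs in place of subsequences.
Both the bound of Feder and Hell and the algorithm of Heggernes et al.\ hold for all perfect graphs.
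Our second contribution is that, in this generality, both are optimal up to a constant factor in the exponent.
This is true already for weakly chordal graphs, a subclass of perfect graphs.

\begin{theorem}\label{thm:perfect-time}
Unless ETH fails, \textsc{Cochromatic Number} on weakly chordal graphs cannot be solved in $2^{o(k^2\log k)}n^{o(k^2)}$ time.
\end{theorem}

\begin{theorem}\label{thm:perfect-size}
Let $k\geq 24$ and $t:=2\lfloor k/12\rfloor$.
There is a $k$-critical weakly chordal graph with at least $t^{t^2-1}$ vertices.
Hence, the largest $k$-critical perfect graph has $2^{\Theta(k^2\log k)}$ vertices.
\end{theorem}

Two gaps remain for permutations.
We place $\log C(k)$ only between $\Omega(k)$ and $O(k^2\log k)$, and we do not know whether \textsc{Monotone Partition} can be solved in $2^{O(k^2)}n^{O(1)}$ time.

\subsection{Related Work}

The general upper bounds rest on the fact that a clique and an independent set share at most one vertex.
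It implies that any two solutions disagree on only $O(k^2)$ vertices about which kind of part covers them.
Feder et al.~\cite{fhkm} used this principle to enumerate sparse-dense partitions, which gives an $n^{O(k^2)}$-time algorithm on perfect graphs.
The results of~\cite{fh} and~\cite{hklrs} come from search trees of depth $O(k^2)$ and degree $O(k)$.
W\"arn~\cite[Section~6]{warn} presents the argument of Feder and Hell with the explicit bound $(4k)^{k^2/4+2}$ for $k\geq 3$.

The problem is much easier on some subclasses of weakly chordal graphs.
It is polynomial-time solvable on cographs~\cite{gks} and on chordal graphs~\cite{hknp}, and every $k$-critical cograph has exactly $\binom{k+2}{2}$ vertices~\cite{warn}.
For permutations, Fomin, Kratsch, and Novelli~\cite{fkn} gave a $1.71$-approximation algorithm.
Critical permutations also occur as obstructions to mixed linear layouts~\cite{hmp}.

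The closest earlier hardness result is due to Kolay et al.~\cite{kprs}.
They showed that partitioning a perfect graph into $r$ independent sets and $s$ cliques has no kernel polynomial in $r+s$ unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$.
Their reduction attaches clause vertices to a complete multipartite graph, an approach that we also take in Section~\ref{sec:perfect}.
It encodes only $O(r+s)$ Boolean variables, and the graphs it produces are in general not permutation graphs.

\subsection{Technical Overview}

In all proofs, we color a vertex red if it is covered by an independent set and blue if it is covered by a clique.
If a vertex is replaced by more than $k$ pairwise nonadjacent copies, some copy must be red.
Similarly, pairwise adjacent copies force the color blue.
We may therefore prescribe the colors of some vertices and ask for a coloring of the rest with no large red clique and no large blue independent set.

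\subsubsection{Overview of Theorems~\ref{thm:critical} and~\ref{thm:permutation}}

Our basic gadget, called a \emph{wire}, consists of $2d$ increasing sequences placed side by side.
We must destroy every red decreasing subsequence that meets all of them, and we may color at most one point of each sequence blue.
Consider the red decreasing subsequence that stays as high as possible.
We arrange that a suitable blue point in the $j$-th sequence, for $j\leq d$, pushes it down by $2^{d-j}$.
Thus, the first half of the wire translates $d$ bits into one of $2^d$ heights.
The second half does the same from the opposite end.
By perturbing the points in the middle, we can accept or reject each of the $2^d$ words individually.

We cross $2d$ horizontal wires with $2d$ vertical wires, in which the colors are exchanged.
At each crossing, only one of the two wires may recolor a point.
A weighted count shows that no wire has any slack, so that solutions correspond to $d\times d$ binary matrices all of whose rows and columns are accepted.
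The whole arrangement needs only $k=20d$ monotone subsequences, and this yields Theorem~\ref{thm:permutation}.
For Theorem~\ref{thm:critical}, we let one wire reject all $2^d$ words.
Each rejection depends on a different point, and deleting any of these points makes the instance solvable.

\subsubsection{Overview of Theorems~\ref{thm:perfect-time} and~\ref{thm:perfect-size}}

In a weakly chordal graph, we can require that a given clique contains a blue vertex, or that a given independent set contains a red vertex, without leaving the class.
For Theorem~\ref{thm:perfect-time}, we use such requirements to let each of $\Theta(k)$ blue cliques select a permutation of $\Theta(k)$ elements.
Together, these permutations store $\Theta(k^2\log k)$ bits.
For Theorem~\ref{thm:perfect-size}, we turn an entire search tree of depth $\Theta(k^2)$ and degree $\Theta(k)$ into a graph.
The difficulty is to choose the edges so that the graph is weakly chordal and every root-to-leaf path gives a cover with $O(k)$ parts.

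\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and shows how to prescribe colors.
Section~\ref{sec:permutation} treats permutations and proves Theorems~\ref{thm:critical} and~\ref{thm:permutation}.
Section~\ref{sec:perfect}, which does not depend on Section~\ref{sec:permutation}, proves Theorems~\ref{thm:perfect-time} and~\ref{thm:perfect-size}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and $[n]:=\{1,\dots,n\}$.
A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five.
Such graphs, and hence their complements, are perfect~\cite{hayward}.
A vertex is \emph{simplicial} if its neighbors form a clique, and \emph{co-simplicial} if its non-neighbors form an independent set.
Two vertices are \emph{twins} if every other vertex is adjacent to both or to neither.
A cycle of length at least five has no simplicial vertex, no co-simplicial vertex, and no twins, and the same holds for its complement.
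Therefore, adding a simplicial vertex, a co-simplicial vertex, or a twin preserves weak chordality.

We identify a permutation $\pi$ with the point set $\{(i,\pi(i))\}$.
Only the horizontal order and the vertical order of the points matter, and any two linear orders on a finite set define a permutation.
We write $p\nearrow q$ if $q$ is to the right of and above $p$, and $p\searrow q$ if $q$ is to the right of and below $p$.
For sets, this notation means that the relation holds for all pairs.
We regard a point set as the graph whose edges are the pairs $p\searrow q$.
Its cliques are the decreasing sets, and its independent sets are the increasing sets.
This graph and its complement are perfect.

In a \emph{precolored graph}, each vertex is \emph{free}, \emph{forced red}, or \emph{forced blue}.
A \emph{coloring} makes every vertex red or blue and respects the forced colors.
It is \emph{$(r,s)$-valid} if there is no red clique of size $r+1$ and no blue independent set of size $s+1$.
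A precolored graph is \emph{$(r,s)$-tight} if it has a clique of $r$ forced red vertices and an independent set of $s$ forced blue vertices.
We drop the prefix $(r,s)$ when it is understood.

Let $k:=r+s$.
The graph $G^*$ is obtained from $G$ by replacing each forced red vertex with $k+1$ pairwise nonadjacent twins and each forced blue vertex with $k+1$ pairwise adjacent twins.
A free vertex is its own only copy.
If $G$ is weakly chordal, so is $G^*$.
If $G$ is a point set, so is $G^*$, since we can replace each forced point with an increasing or decreasing set in a tiny box around it.
Long monotone runs are used in a similar way in~\cite{warn} to fix the number of parts of each kind.

\begin{lemma}\label{lem:forcing}
Let $G$ be an $(r,s)$-tight precolored point set or weakly chordal graph, and let $k:=r+s$.
\begin{itemize}
\item[(i)] $G^*$ is $k$-coverable if and only if $G$ has a valid coloring.
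\item[(ii)] Suppose that $U_1,\dots,U_N\subseteq V(G)$ are pairwise disjoint and each $G-U_i$ has a valid coloring. Then every induced subgraph of $G^*$ with fewer than $N$ vertices is $k$-coverable.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $G-U$ has a valid coloring, and give each copy the color of its original.
A red clique contains at most one copy of each vertex, and so does a blue independent set.
Hence, the coloring of $(G-U)^*$ is valid.
By perfection, its red vertices split into $r$ independent sets and its blue vertices split into $s$ cliques.
Taking $U=\emptyset$ gives the ``if'' direction of~(i).
We also obtain~(ii), because a set of fewer than $N$ vertices of $G^*$ avoids all copies of some $U_i$.

Conversely, suppose that $G^*$ is partitioned into $r'$ independent sets and $s'$ cliques with $r'+s'\leq k$.
Color the former red and the latter blue.
Each clique contains at most one of the $k+1$ copies of a forced red vertex, so one of these copies is red.
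Likewise, each forced blue vertex has a blue copy.
These copies and the free vertices give an $(r',s')$-valid coloring of $G$.
Tightness implies $r'\geq r$ and $s'\geq s$, and therefore $(r',s')=(r,s)$.
\end{proof}

Our reductions start from two known results.
In \textsc{Bounded 3-SAT}, each clause has between one and three literals, and each variable occurs in at most three clauses.
In \textsc{Exact Cover}, we are given a family of subsets of $[d]$ and ask whether some subfamily partitions $[d]$.
A \emph{polynomial compression} is a polynomial-time reduction to an arbitrary language whose output size is polynomial in the parameter.
A polynomial kernel is a special case.

\begin{lemma}[\cite{ipz,tovey}]\label{lem:eth}
Unless ETH fails, \textsc{Bounded 3-SAT} with $\nu$ variables cannot be solved in $2^{o(\nu)}$ time.
\end{lemma}

\begin{lemma}[\cite{dm,hksww}]\label{lem:exactcover}
Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$, \textsc{Exact Cover} parameterized by $d$ has no polynomial compression.
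\end{lemma}

\section{Lower Bounds for \textsc{Monotone Partition}}\label{sec:permutation}

This section contains the construction behind Theorems~\ref{thm:critical} and~\ref{thm:permutation}.

\subsection{Overall Strategy}

We simulate the following problem with $20d$ monotone subsequences.

\begin{quote}
\textsc{Binary Crossword}:
Given an integer $d\geq 2$ and explicitly listed sets $S_1,\dots,S_d$, $T_1,\dots,T_d\subseteq\{0,1\}^d$, is there a $d\times d$ binary matrix whose $i$-th row is in $S_i$ and whose $j$-th column is in $T_j$ for all $i,j\in[d]$?
\end{quote}

Throughout this section, let $d\geq 2$, $m:=2d$, and $M:=2^d-1$.
Define weights by
\[
w_j:=w_{m+1-j}:=2^{d-j}\qquad (j\in[d]),
\]
so that $\sum_{j\in[m]}w_j=2M$.
For $x\in\{0,1\}^d$ and $0\leq j\leq d$, let $\val{x}_j:=\sum_{i\leq j}w_ix_i$ and $\val{x}:=\val{x}_d$.
We denote the bitwise complement of $x$ by $\bar x$, so $\val{x}+\val{\bar x}=M$.
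For $S\subseteq\{0,1\}^d$, let $\bar S:=\{\bar x\colon x\in S\}$.
Finally, let
\[
\mu(x):=(x_1,\dots,x_d,\,1-x_d,\dots,1-x_1)\in\{0,1\}^m.
\]

A \emph{row wire} is a precolored point set without forced blue points that is partitioned into $m$ increasing sets, called \emph{strips}, each lying entirely to the left of the next.
A \emph{transversal} is a decreasing set with one point from each strip.
A coloring is \emph{blocking} if no transversal is entirely red.
Its \emph{profile} is the vector whose $j$-th entry is the number of blue points in the $j$-th strip.

A \emph{column wire} is obtained from a row wire by rotating it counterclockwise by $90^\circ$ and exchanging the colors.
Thus, its strips are decreasing and are ordered from bottom to top, and its transversals are increasing.
A coloring of it is blocking if no transversal is entirely blue, and the profile counts red points.

\subsection{Constructing Wires}

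The following lemma stores an arbitrary set $S$ of words in a wire.
The larger set $S'$ is needed only for Theorem~\ref{thm:critical}.

\begin{lemma}\label{lem:wire}
Given $S\subseteq S'\subseteq\{0,1\}^d$, one can construct in time polynomial in $d+|S'|$ a row wire $W(S,S')$ with distinct points $e_x$ $(x\in S')$ such that the following hold.
\begin{itemize}
\item[(i)] If a blocking coloring has profile $\alpha\in\{0,1\}^m$, then $\sum_{j\in[m]}w_j\alpha_j\geq M$. If equality holds, then $(\alpha_1,\dots,\alpha_d)\in S$.
\item[(ii)] For each $x\in S'$, there is a coloring with profile $\mu(x)$ in which $e_x$ is red and belongs to every red transversal. If $x\in S$, this coloring is blocking.
\end{itemize}
\end{lemma}
\begin{proof}
Let
\[
\Lambda:=\{0\}\cup\{\val{x}_j,\ \val{\bar x}_j\colon x\in S',\ j\in[d]\}.
\]
For $j\in[m]$, the $j$-th strip has a point $a(j,t)$ for each $t\in\Lambda$ divisible by $w_j$.
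This point is free if $t+w_j\in\Lambda$, and forced red otherwise.
Its \emph{depth} is
\[
\delta(j,t):=
\begin{cases}
M-t & (j>d),\\
t+\frac12 & (j=d\text{ and }t=\val{x}\text{ for some }x\in S),\\
t & (\text{otherwise}).
\end{cases}
\]
From top to bottom, we order the points by increasing depth, breaking ties by increasing $j$.
From left to right, we order them by increasing $j$, and within a strip by decreasing depth.
Then each strip is increasing, and for $j<j'$ we have
\begin{equation}\label{eq:depth}
a(j,t)\searrow a(j',t')\iff \delta(j,t)\leq\delta(j',t').
\end{equation}
We set $e_x:=a(d,\val{x})$.

We first prove~(i).
Let $t_0:=0$.
For $j=1,\dots,d$, we define $t_j$ so that $a(j,t_j)$ exists and is red.
The number $t_{j-1}$ belongs to $\Lambda$ and is divisible by $w_j$, so $a(j,t_{j-1})$ exists.
If this point is red, let $t_j:=t_{j-1}$.
Otherwise, it is free and is the only blue point of its strip.
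Then $a(j,t_{j-1}+w_j)$ exists and is red, and we let $t_j:=t_{j-1}+w_j$.
The same procedure on the strips $m,m-1,\dots,d+1$ gives integers $u_1\leq\dots\leq u_d$ such that each $a(m+1-j,u_j)$ is red.
By construction,
\begin{equation}\label{eq:greedy}
t_d\leq\sum_{j\leq d}w_j\alpha_j,\qquad u_d\leq\sum_{j>d}w_j\alpha_j.
\end{equation}
By~\eqref{eq:depth}, both $a(1,t_1),\dots,a(d,t_d)$ and $a(d+1,u_d),\dots,a(m,u_1)$ are decreasing.
Their union is not a transversal, so $\delta(d,t_d)>M-u_d$.
Since $\delta(d,t_d)\leq t_d+\frac12$, we get $t_d+u_d\geq M$, with equality only if $t_d=\val{x}$ for some $x\in S$.
Together with~\eqref{eq:greedy}, this gives $\sum_jw_j\alpha_j\geq M$.
If the sum equals $M$, then $t_d+u_d=M$ and both inequalities in~\eqref{eq:greedy} are equalities.
Hence $\val{(\alpha_1,\dots,\alpha_d)}=t_d=\val{x}$ for some $x\in S$, that is, $(\alpha_1,\dots,\alpha_d)=x$.

We now prove~(ii).
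For each $j\in[d]$, color $a(j,\val{x}_{j-1})$ blue if $x_j=1$, and color $a(m+1-j,\val{\bar x}_{j-1})$ blue if $x_j=0$.
These points exist and are free by the definition of $\Lambda$.
Color all other points red.
The profile is $\mu(x)$, and $e_x$ is red.

Suppose that $a(1,t_1),\dots,a(m,t_m)$ is a red transversal.
By~\eqref{eq:depth} and integrality, we have $t_0:=0\leq t_1\leq\dots\leq t_d$.
We show by induction that $t_j\geq\val{x}_j$ for $j\leq d$.
We have $t_j\geq t_{j-1}\geq\val{x}_{j-1}$, which suffices if $x_j=0$.
If $x_j=1$, then $t_j\neq\val{x}_{j-1}$ because $a(j,t_j)$ is red.
Both numbers are divisible by $w_j$, so $t_j\geq\val{x}_{j-1}+w_j=\val{x}_j$.
The same argument from the other end gives $t_{d+1}\geq\val{\bar x}$.
Therefore,
\[
\val{x}\leq t_d\leq\delta(d,t_d)\leq M-t_{d+1}\leq\val{x}.
\]
It follows that the transversal contains $e_x$.
Moreover, $\delta(d,\val{x})=\val{x}$, which means that $x\notin S$.
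\end{proof}

We also write $W(S,S')$ for the corresponding column wire, and we abbreviate $W(S,S)$ as $W(S)$.

\subsection{Crossing Wires}

Let $A_1,\dots,A_m$ be arbitrary row wires, let $B_1,\dots,B_m$ be arbitrary column wires, and let $r,s\geq 5m$.
We combine the wires into a single precolored point set, which we call their \emph{grid}.
Let $A_{ij}$ be the $j$-th strip of $A_i$, and let $B_{ij}$ be the $i$-th strip of $B_j$.
For all $i,j\in[m]$, we add a free point $z_{ij}$, a forced red point $p_{ij}$, and a forced blue point $q_{ij}$.
The wires and these points form the \emph{core}.

For the vertical order, we stack $m$ \emph{rows}, with row $1$ at the bottom.
From top to bottom, row $i$ consists of
\[
q_{i1},\dots,q_{im},\quad A_i,\quad B_{i1},z_{i1},p_{i1},\quad\dots,\quad B_{im},z_{im},p_{im}.
\]
For the horizontal order, we line up $m$ \emph{columns}, with column $1$ on the left.
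From left to right, column $j$ consists of
\[
p_{1j},\dots,p_{mj},\quad B_j,\quad q_{1j},z_{1j},A_{1j},\quad\dots,\quad q_{mj},z_{mj},A_{mj}.
\]
Each set in the first list keeps its own vertical order, and each set in the second list keeps its own horizontal order.
Everything with index $ij$ lies in row $i$ and column $j$, so every wire retains both of its orders.

Let $X_{ij}:=B_{ij}\cup\{z_{ij},p_{ij}\}$ and $Y_{ij}:=A_{ij}\cup\{z_{ij},q_{ij}\}$.
The two lists give
\begin{align}
B_{ij}&\searrow z_{ij}, & p_{ij}&\nearrow B_{ij}\cup\{z_{ij}\}, & X_{i1}&\searrow X_{i2}\searrow\dots\searrow X_{im},\label{eq:X}\\
z_{ij}&\nearrow A_{ij}, & q_{ij}&\searrow A_{ij}\cup\{z_{ij}\}, & Y_{1j}&\nearrow Y_{2j}\nearrow\dots\nearrow Y_{mj}.\label{eq:Y}
\end{align}
The $2m$ sets $A_i$ and $X_i:=\bigcup_jX_{ij}$ are the \emph{horizontal lanes}.
They occupy disjoint ranges of heights and contain all core points except the forced blue points $q_{ij}$.
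We number them $1,\dots,2m$ from top to bottom.
Similarly, the sets $B_j$ and $Y_j:=\bigcup_iY_{ij}$ are the \emph{vertical lanes}, which we number from left to right.
They contain all core points except the forced red points $p_{ij}$.
In both directions, the odd lanes are the wires.
The \emph{capacity} of lane $h$ is $c_h:=m-1$ for odd $h$ and $c_h:=m$ for even $h$.

We complete the grid with four sets that enforce the capacities.
Each condition below is required for all $h\in[2m]$.
\begin{itemize}
\item $\Fl$ is a decreasing set of $4m$ forced red points to the left of the core. Exactly $2h$ of them lie above horizontal lane $h$, and the others lie below it.
\item $\Fr$ is a decreasing set of $r-c_1-2$ forced red points to the right of the core. Exactly $r-c_h-2h$ of them lie below horizontal lane $h$, and the others lie above it.
\item $\Fb$ is an increasing set of $4m$ forced blue points below the core. Exactly $2h$ of them lie to the left of vertical lane $h$, and the others lie to its right.
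\item $\Ft$ is an increasing set of $s-c_1-2$ forced blue points above the core. Exactly $s-c_h-2h$ of them lie to the right of vertical lane $h$, and the others lie to its left.
\end{itemize}
These sets exist because $c_h+2h$ increases with $h$ and is at most $5m$.
Any placement that satisfies the conditions may be used.

\begin{lemma}\label{lem:lanes}
A coloring of the grid is $(r,s)$-valid if and only if, for each $h\in[2m]$, every red decreasing subset of horizontal lane $h$ and every blue increasing subset of vertical lane $h$ has size at most $c_h$.
Moreover, the grid is $(r,s)$-tight.
\end{lemma}
\begin{proof}
We first consider the color red.
A decreasing subset of horizontal lane $h$ can be extended by $2h$ points of $\Fl$ and $r-c_h-2h$ points of $\Fr$.
Thus, the bound $c_h$ is necessary.
Extending $\{p_{11},\dots,p_{1m}\}$ in this way gives a decreasing set of $r$ forced red points.

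Conversely, assume that the bounds hold, and let $D$ be a red decreasing set.
Suppose that $D$ meets the core, and let its first and last core points lie in lanes $h$ and $h'\geq h$, respectively.
Then $|D\cap\Fl|\leq 2h$ and $|D\cap\Fr|\leq r-c_{h'}-2h'$.
If $h=h'$, it follows that $|D|\leq r$.

Let $h<h'$.
We claim that $D$ has at most one point in the intersection of any horizontal lane and any column.
This is clear for $A_{ij}$, which is increasing.
If $D$ had two points in $X_{ij}$, then by~\eqref{eq:X} these points and the $p_{ij'}$ with $j'\neq j$ would form a red decreasing subset of $X_i$ of size $m+1$.
This proves the claim.
Along $D$, neither the lane number nor the column number decreases, so $D$ has at most $m+h'-h$ core points.
Hence,
\[
|D|\leq 2h+(m+h'-h)+(r-c_{h'}-2h')=r+(m-c_{h'})-(h'-h)\leq r.
\]

Suppose now that $D$ avoids the core.
Let $h$ be the smallest index such that all of $D\cap\Fl$ lies above lane $h$.
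If $h=1$, then $|D|\leq 2+|\Fr|\leq r$.
Otherwise, a point of $D\cap\Fl$ lies below lane $h-1$, and hence so does all of $D\cap\Fr$.
This gives $|D|\leq 2h+r-c_{h-1}-2(h-1)\leq r$, since $c_{h-1}\geq m-1\geq 2$.

The proof for blue is the same, with vertical lanes, rows, $\Fb$, $\Ft$, the points $q_{ij}$, and~\eqref{eq:Y} in place of horizontal lanes, columns, $\Fl$, $\Fr$, the points $p_{ij}$, and~\eqref{eq:X}.
\end{proof}

Given a coloring of the wires, let $\alpha_{ij}$ be the number of blue points in $A_{ij}$, and let $\beta_{ij}$ be the number of red points in $B_{ij}$.
Thus, the rows of $\alpha$ are the profiles of the row wires, and the columns of $\beta$ are the profiles of the column wires.

\begin{lemma}\label{lem:grid}
A coloring of the wires extends to a valid coloring of the grid if and only if it is blocking on every wire and $\alpha_{ij}+\beta_{ij}\leq 1$ for all $i,j\in[m]$.
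\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:lanes}.
The conditions on the odd lanes say exactly that the coloring is blocking on every wire.
Let $\zeta_{ij}:=1$ if $z_{ij}$ is red, and $\zeta_{ij}:=0$ otherwise.
By~\eqref{eq:X}, the largest red decreasing subset of $X_i$ has size $\sum_{j}\max(1,\beta_{ij}+\zeta_{ij})$.
By~\eqref{eq:Y}, the largest blue increasing subset of $Y_j$ has size $\sum_i\max(1,\alpha_{ij}+1-\zeta_{ij})$.
Hence, the conditions on the even lanes say that $\beta_{ij}\leq 1-\zeta_{ij}$ and $\alpha_{ij}\leq\zeta_{ij}$ for all $i,j$.
Such a value $\zeta_{ij}\in\{0,1\}$ exists if and only if $\alpha_{ij}+\beta_{ij}\leq 1$.
\end{proof}

\subsection{Encoding Crosswords}

We now use the wires of Lemma~\ref{lem:wire} in the grid.
The first observation is that none of them has any slack.

\begin{lemma}\label{lem:noslack}
Suppose that all $2m$ wires are obtained from Lemma~\ref{lem:wire}.
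In every valid coloring of the grid, we have $\alpha_{ij}+\beta_{ij}=1$ for all $i,j$.
Moreover, for each wire $W(S,S')$, the first $d$ entries of its profile form a word in $S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:grid}, the coloring is blocking on every wire and all profiles lie in $\{0,1\}^m$.
Lemma~\ref{lem:wire}(i) and $\sum_iw_i=2M$ give
\[
4M^2\leq\sum_iw_i\Bigl(\sum_jw_j\alpha_{ij}\Bigr)+\sum_jw_j\Bigl(\sum_iw_i\beta_{ij}\Bigr)
=\sum_{i,j}w_iw_j(\alpha_{ij}+\beta_{ij})\leq 4M^2.
\]
Both inequalities are therefore equalities.
The second one gives $\alpha_{ij}+\beta_{ij}=1$.
The first one shows that each inner sum equals $M$, so the equality case of Lemma~\ref{lem:wire}(i) applies to every wire.
\end{proof}

To construct valid colorings, we use the following notion.
The \emph{extension} of a $d\times d$ binary matrix $(x_{ij})$ is the pair $(\alpha,\beta)$ of $m\times m$ matrices given by
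\[
\alpha_{ij}=\alpha_{m+1-i,\,m+1-j}=x_{ij},\qquad
\alpha_{i,\,m+1-j}=\alpha_{m+1-i,\,j}=1-x_{ij}\qquad(i,j\in[d])
\]
and $\beta_{ij}=1-\alpha_{ij}$ for $i,j\in[m]$.
If $x$ is the $i$-th row of the matrix, then rows $i$ and $m+1-i$ of $\alpha$ are $\mu(x)$ and $\mu(\bar x)$, respectively.
If $y$ is its $j$-th column, then columns $j$ and $m+1-j$ of $\beta$ are $\mu(\bar y)$ and $\mu(y)$, respectively.

\begin{lemma}\label{lem:crossword}
There is a polynomial-time reduction from \textsc{Binary Crossword} to \textsc{Monotone Partition} with $k=20d$.
\end{lemma}
\begin{proof}
Let $P$ be the grid with $r=s=10d$ and the wires
\[
A_i:=W(S_i),\quad A_{m+1-i}:=W(\bar S_i),\quad B_j:=W(\bar T_j),\quad B_{m+1-j}:=W(T_j)\qquad(i,j\in[d]).
\]
We output $(P^*,20d)$.
By Lemmas~\ref{lem:forcing}(i) and~\ref{lem:lanes}, it suffices to show that $P$ has a valid coloring if and only if the crossword has a solution.

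Let $(\alpha,\beta)$ be the extension of a solution.
By Lemma~\ref{lem:wire}(ii), the wires have blocking colorings whose profiles are the rows of $\alpha$ and the columns of $\beta$.
By Lemma~\ref{lem:grid}, these extend to a valid coloring of $P$.

Conversely, take a valid coloring of $P$ and consider the matrix $(\alpha_{ij})_{i,j\in[d]}$.
By Lemma~\ref{lem:noslack}, its $i$-th row is in $S_i$, and its $j$-th column is the complement of $(\beta_{1j},\dots,\beta_{dj})\in\bar T_j$.
Thus, it is a solution.
\end{proof}

\subsection{Constructing Long Critical Permutations}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $d:=\lfloor k/20\rfloor$, $r:=\lfloor k/2\rfloor$, and $s:=\lceil k/2\rceil$.
Then $d\geq 2$ and $r,s\geq 5m$.
Let $P$ be the grid in which $A_1:=W(\emptyset,\{0,1\}^d)$ and every other wire is $W(\{0,1\}^d)$.
By Lemma~\ref{lem:noslack} applied to $A_1$, the grid $P$ has no valid coloring.

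For $x\in\{0,1\}^d$, consider the point $e_x$ of $A_1$.
Let $(\alpha,\beta)$ be the extension of any matrix with first row $x$.
Color the wires as in Lemma~\ref{lem:wire}(ii), with the rows of $\alpha$ and the columns of $\beta$ as profiles.
This coloring is blocking on all wires other than $A_1$.
It is also blocking on the wire $A_1-e_x$, where it has the same profile as on $A_1$.
Since $P-e_x$ is a grid of these wires, it has a valid coloring by Lemma~\ref{lem:grid}.

The $2^d$ points $e_x$ are distinct.
By Lemma~\ref{lem:forcing}, $P^*$ is not $k$-coverable, while all of its subsets with fewer than $2^d$ points are.
Any minimal subset of $P^*$ that is not $k$-coverable is thus a $k$-critical permutation of length at least $2^d$.
\end{proof}

\subsection{Excluding Small Kernels and Fast Algorithms}

It remains to prove that \textsc{Binary Crossword} is hard.
Gourv\`es et al.~\cite{ghlm} proved a lower bound with a quadratic exponent for filling crosswords, assuming randomized ETH.
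We give a short deterministic reduction for the variant that we need.

\begin{proof}[Proof of Theorem~\ref{thm:permutation}]
For~(i), let $\mathcal F$ be an instance of \textsc{Exact Cover} over $[d]$ with $d\geq 2$.
Let each $S_i$ consist of the zero vector and the characteristic vectors of the sets in $\mathcal F$.
Let each $T_j$ consist of the $d$ unit vectors.
A partition of $[d]$ has at most $d$ nonempty parts, so this crossword has a solution if and only if $\mathcal F$ contains an exact cover.
The claim follows from Lemmas~\ref{lem:exactcover} and~\ref{lem:crossword}.

For~(ii), let $\varphi$ be an instance of \textsc{Bounded 3-SAT} with $\nu$ variables.
Let $g:=\lceil\sqrt\nu\rceil$ and $d:=9g$.
Split the variables into possibly empty groups $V_1,\dots,V_d$ of size at most $g$.
A clause \emph{meets} a group if it contains a variable of that group.
Each clause meets at most three groups, and each group is met by at most $3g$ clauses.
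Hence, each clause shares a group with fewer than $d$ other clauses.
We can therefore greedily split the clauses into classes $\mathcal C_1,\dots,\mathcal C_d$ so that no two clauses of the same class meet a common group.

For each assignment to $V_i$, we put into $S_i$ the word whose $j$-th bit is $1$ if and only if the assignment makes a literal of some clause in $\mathcal C_j$ true.
Let $T_j$ consist of all $y\in\{0,1\}^d$ such that each clause in $\mathcal C_j$ meets a group $V_i$ with $y_i=1$.
The restrictions of a satisfying assignment to the groups give the rows of a solution.
Conversely, given a solution, choose for each $i$ an assignment to $V_i$ that produces row $i$.
Each clause in $\mathcal C_j$ meets a group $V_i$ such that entry $(i,j)$ is $1$.
It is the only clause in $\mathcal C_j$ that meets $V_i$, so it is satisfied.

All lists have size at most $2^d$.
By Lemma~\ref{lem:crossword}, we obtain in $2^{O(\sqrt\nu)}$ time an equivalent instance of \textsc{Monotone Partition} with $k=\Theta(\sqrt\nu)$ and $n=2^{O(\sqrt\nu)}$.
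A $2^{o(k^2)}n^{o(k)}$-time algorithm would decide $\varphi$ in $2^{o(\nu)}$ time, contrary to Lemma~\ref{lem:eth}.
\end{proof}

\section{Tight Bounds for \textsc{Cochromatic Number} on Perfect Graphs}\label{sec:perfect}

We now turn to weakly chordal graphs and prove Theorems~\ref{thm:perfect-time} and~\ref{thm:perfect-size}.

\subsection{Attaching Constraints}

A \emph{constraint system} $(Z,\mathcal Q,\mathcal I,r,s)$ consists of a weakly chordal graph $Z$ whose vertices are all free, a family $\mathcal Q$ of nonempty cliques of size at most $r$, and a family $\mathcal I$ of nonempty independent sets of size at most $s$.
We call the members of $\mathcal Q$ and $\mathcal I$ \emph{constraints}.
A \emph{solution} is an $(r,s)$-valid coloring of $Z$ in which each $Q\in\mathcal Q$ contains a blue vertex and each $I\in\mathcal I$ contains a red vertex.

\begin{lemma}\label{lem:constraints}
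Given a constraint system, one can construct a weakly chordal graph $H$, in time polynomial in $|V(Z)|+|\mathcal Q|+|\mathcal I|+r+s$, such that the following hold for $k:=r+s$.
\begin{itemize}
\item[(i)] $H$ is $k$-coverable if and only if the system has a solution.
\item[(ii)] Suppose that there are $N$ constraints such that dropping any one of them leaves a system with a solution. Then every induced subgraph of $H$ with fewer than $N$ vertices is $k$-coverable.
\end{itemize}
\end{lemma}
\begin{proof}
We extend $Z$ to a precolored graph $G$ in two stages.
First, for each $Q\in\mathcal Q$, we add a set $U_Q$ of $r+1-|Q|$ forced red vertices, with only the edges that make $Q\cup U_Q$ a clique.
We also add a separate clique of $r$ forced red vertices.
Second, for each $I\in\mathcal I$, we add a set $U_I$ of $s+1-|I|$ forced blue vertices, each adjacent to exactly the vertices outside $I\cup U_I$.
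We also add an independent set of $s$ forced blue vertices that are adjacent to everything else.

If the vertices are added one by one, each is simplicial (in the first stage) or co-simplicial (in the second stage) at the time of its addition.
Thus, $G$ is weakly chordal, and it is tight by construction.
A red clique that meets $U_Q$ is contained in $Q\cup U_Q$, and a blue independent set that meets $U_I$ is contained in $I\cup U_I$.
The two additional sets belong to no larger red clique or blue independent set.
Hence, the valid colorings of $G$ correspond to the solutions of the system, and deleting $U_Q$ or $U_I$ corresponds to dropping that constraint.
Both claims follow from Lemma~\ref{lem:forcing} with $H:=G^*$.
\end{proof}

\subsection{Bounding the Running Time from Below}

Encoding choices as permutations is a standard source of logarithmic factors in the exponent~\cite{lms}.
To turn an assignment into permutations, we guess how often each value occurs, as Cygan et al.~\cite{cfgkmps} do for \textsc{Subgraph Isomorphism}.

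\begin{proof}[Proof of Theorem~\ref{thm:perfect-time}]
Let $\varphi$ be an instance of \textsc{Bounded 3-SAT} with $\nu$ variables.
Let $\ell$ be the smallest positive integer with $4^\ell\ell\geq\nu$, and let $t:=2^\ell$.
Then $t^2\log t=\Theta(\nu)$.
Each variable shares a clause with at most six others.
We can therefore split the variables into seven classes so that no clause contains two variables of one class.
We pad each class with unused variables to size $t^2\ell$ and split it into $t$ \emph{batches}, each consisting of $t$ \emph{blocks} of $\ell$ variables.
We denote the $b$-th block of the $i$-th batch by $(i,b)$, where $i\in[7t]$ and $b\in[t]$.

Let $Z$ be the graph on $[7t]\times[t]\times[t]$ in which $(i,b,c)$ and $(i',b',c')$ are adjacent if and only if $i=i'$ and $c\neq c'$.
It is a disjoint union of complete $t$-partite graphs.
In particular, it has no induced path on four vertices, so it is weakly chordal.
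Let $\mathcal Q$ consist of the cliques $Q_{ib}:=\{(i,b,c)\colon c\in[t]\}$, and let $r:=s:=7t$.

Order $\{0,1\}^\ell$ lexicographically.
A \emph{guess} is a tuple $f=(f_1,\dots,f_{7t})$ of nondecreasing maps from $[t]$ to $\{0,1\}^\ell$.
There are $\binom{2t-1}{t}^{7t}\leq 4^{7t^2}$ guesses.
Under the guess $f$, the vertex $(i,b,c)$ \emph{represents} the assignment $f_i(c)$ to block $(i,b)$.
For each clause, consider all ways to choose one vertex of $Q_{ib}$ for each block $(i,b)$ that contains a variable of the clause.
If the represented assignments falsify the clause, we put the chosen set into $\mathcal I_f$.
This set has at most three vertices, and it is independent because they belong to different batches.

We claim that $\varphi$ is satisfiable if and only if $(Z,\mathcal Q,\mathcal I_f,r,s)$ has a solution for some guess $f$.
Given a solution, choose a blue vertex in each $Q_{ib}$, and give block $(i,b)$ the assignment that it represents.
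A falsified clause would give an entirely blue member of $\mathcal I_f$, so $\varphi$ is satisfied.

Conversely, take a satisfying assignment, and sort the blocks of each batch by their values.
This gives a guess $f$ and permutations $\sigma_i$ of $[t]$ such that block $(i,b)$ has value $f_i(\sigma_i(b))$.
Color the vertices $(i,b,\sigma_i(b))$ blue and all others red.
The blue vertices of each batch form a clique, so a blue independent set has size at most $7t$.
Every clique of $Z$ has size at most $t$.
Thus, the coloring is valid.
Each $Q_{ib}$ contains a blue vertex, and no member of $\mathcal I_f$ is entirely blue because no clause is falsified.
This proves the claim.

By Lemma~\ref{lem:constraints}(i), each guess yields an instance of \textsc{Cochromatic Number} on a weakly chordal graph with $k=14t$ and $n=t^{O(1)}$.
An algorithm with running time $2^{o(k^2\log k)}n^{o(k^2)}$ would decide $\varphi$ in time $4^{7t^2}\cdot 2^{o(t^2\log t)}=2^{o(\nu)}$, contrary to Lemma~\ref{lem:eth}.
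\end{proof}

\subsection{Constructing Large Critical Graphs}

W\"arn~\cite[Section~6]{warn} used the paths of a complete rooted tree to show that the abstract lemma behind the Feder--Hell bound cannot be substantially improved.
His example is a family of Boolean functions.
We realize a version of it by the cliques and independent sets of a weakly chordal graph.

Let $t\geq 4$ be even.
Consider the rooted tree in which every inner node has $t$ children and every leaf has depth $t^2-1$, where the root has depth $0$.
A node is \emph{even} or \emph{odd} according to its depth.
We order the nodes by nondecreasing depth, breaking ties arbitrarily.
The \emph{companions} of a node $v$ are
\begin{itemize}
\item its parent, if it has one,
\item its earlier siblings, and
\item its proper ancestors whose depth is congruent to the depth of $v$ modulo $t$.
\end{itemize}
We define a graph $Z$ on the nodes as follows.
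Among the earlier nodes, an even node is adjacent to exactly its companions, and an odd node is adjacent to exactly those that are not its companions.

\begin{lemma}\label{lem:tree-chordal}
$Z$ is weakly chordal.
\end{lemma}
\begin{proof}
We show that the companions of an even node form a clique and that the companions of an odd node form an independent set.
Then $Z$ is built by repeatedly adding a simplicial or co-simplicial vertex.

Let $u$ and $u'$ be companions of $v$, where $u'$ is earlier than $u$.
Suppose that $u$ is not the parent of $v$.
Then $u$ has the same parity as $v$, and $u'$ is a companion of $u$.
Thus, $u$ and $u'$ are adjacent if and only if $v$ is even.

Suppose that $u$ is the parent of $v$.
Then $u'$ is an ancestor of $v$ whose depth is smaller than that of $v$ by a positive multiple of $t$.
Since $t\geq 4$, it is neither the parent nor a sibling of $u$, and its depth is not congruent to that of $u$.
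Hence, $u'$ is not a companion of $u$.
As $u$ and $v$ have different parities, $u$ and $u'$ are again adjacent if and only if $v$ is even.
\end{proof}

Given a coloring of $Z$, we call a node \emph{active} if it is even and blue, or odd and red.

\begin{lemma}\label{lem:tree-path}
If the active nodes form a root-to-leaf path of the tree, then the coloring is $(3t,3t)$-valid.
\end{lemma}
\begin{proof}
Let $K$ be a red clique.
If $K$ contains even nodes, let $v$ be the last of them.
All other even nodes of $K$ are companions of $v$.
At most $t-1$ of them are siblings of $v$ and at most $t-1$ are ancestors of $v$, so $K$ has fewer than $2t$ even nodes.
The odd nodes of $K$ are active, so they lie on the path.
Two odd nodes on the path with congruent depths modulo $t$ are nonadjacent.
Thus, $K$ has at most $t$ odd nodes, and $|K|\leq 3t$.
The bound for blue independent sets follows by exchanging even with odd and adjacent with nonadjacent.
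\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect-size}]
Let $r:=\lfloor k/2\rfloor$ and $s:=\lceil k/2\rceil$, so that $r,s\geq 3t$.
For a node $v$, let $\Gamma(v)$ consist of $v$ and its children.
By the definition of $Z$, the set $\Gamma(v)$ is a clique if $v$ is odd and an independent set if $v$ is even.
We put it into $\mathcal Q$ in the first case and into $\mathcal I$ in the second.
In both cases, the constraint says that if $v$ is active, then it has an active child.
In particular, it forbids an active leaf.
We also put the singleton containing the root into $\mathcal Q$, which forces the root to be active.

By Lemma~\ref{lem:tree-chordal}, $(Z,\mathcal Q,\mathcal I,r,s)$ is a constraint system.
It has no solution, because a deepest active node would violate its constraint.
Now drop the constraint $\Gamma(v)$ of any leaf $v$, and make exactly the nodes on the path from the root to $v$ active.
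This satisfies all remaining constraints, and the coloring is valid by Lemma~\ref{lem:tree-path}.

There are $t^{t^2-1}$ leaves.
Lemma~\ref{lem:constraints} thus gives a weakly chordal graph that is not $k$-coverable and whose $k$-critical induced subgraphs all have at least $t^{t^2-1}=2^{\Omega(k^2\log k)}$ vertices.
The matching upper bound is the theorem of Feder and Hell~\cite{fh} (see also~\cite[Section~6]{warn}), by which every $k$-critical perfect graph has at most $k^{O(k^2)}$ vertices.
\end{proof}

\end{document}
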